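\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\sZ{\mathsf{Z}}
\newcommand\ol{\overline}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[A short route to the Kunz fan]{Numerical semigroups and tight inequalities:\\ a short route to the Kunz fan}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The numerical semigroups of multiplicity $m$ are encoded by integer points of the Kunz cone $\mathcal C_m$, whose faces are described by finite nilsemigroups. Brower, McDonough, and O'Neill showed that the faces with a prescribed set of atoms, along with their subfaces, project onto a pure polyhedral fan. We give a short proof of this theorem from a single inequality. One further lemma yields both their inequality description of each face and their criterion for a nilsemigroup to arise from a face. We also recover their results on walls and on minimal presentations, and we show by example that two hypotheses left implicit in their arguments are necessary.
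\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Submonoids of $\ZZ_{\ge 0}$ with finite complement are known as numerical semigroups. If the smallest positive element of such a semigroup is $m$, then listing its least element in each residue class modulo $m$ produces an integer point of the Kunz cone $\cC_m$. This construction goes back to~\cite{kunz}. Each face of $\cC_m$ carries a finite nilsemigroup, which determines the number of minimal generators and minimal relations of the numerical semigroups in that face~\cite{GOT,KO}. Enumerating faces has also been used to verify Wilf's conjecture for small $m$~\cite{BGOW}.

Brower, McDonough, and O'Neill~\cite{BMO} grouped the faces of $\cC_m$ by the atoms of their nilsemigroups. Their main theorem \cite[Theorem~3.8]{BMO} says that each group projects onto a pure fan, the Kunz fan, whose support is an explicit convex cone. From it they derive a test for whether a nilsemigroup comes from a face, a rule for passing between adjacent chambers, and a proof of a conjecture from~\cite{EHOOP}.

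The purpose of this paper is to simplify the proofs of (i)~the fan theorem and (ii)~the description of its cones by outer Betti elements.

For~(i), the proof in~\cite{BMO} inverts the projection by a case analysis and an induction, identifies the atoms at interior points of the support, and reaches boundary points by taking a closure. We observe instead that the relevant faces are those on which the subadditivity inequality~\eqref{eq:key} is an equality for some vector in every residue class. The theorem (Theorem~\ref{t:fan}) can then be read off, with no induction and with interior and boundary points treated alike. The chambers are identified (Corollary~\ref{c:chambers}) without the dimension formula of~\cite{GOT}.

For~(ii), the two nested descents in \cite[Lemma~4.5 and Proposition~4.6]{BMO} are replaced by one minimal counterexample argument (Lemma~\ref{l:slack}). It gives \cite[Theorems~4.8 and~4.9]{BMO} at the same time (Theorem~\ref{t:betti}).

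Sections~\ref{sec:walls} and~\ref{sec:minpres} deduce the results of~\cite{BMO} on walls and on the conjecture, following the ideas used there. We do not revisit the other applications in that paper. Sections~\ref{sec:fan}--\ref{sec:minpres} use no result of~\cite{BMO}.

All references to~\cite{BMO} are to the arXiv version of January 2024, which we have not compared with the journal text. In that version, the definition of the fan omits a condition on certain faces that contain no numerical semigroups, and the test for nilsemigroups omits a positivity condition. The proofs there rely on both conditions, and we state them. Examples~\ref{e:subgroup} and~\ref{e:positivity} show that the theorems are false without them. Neither example is used in any proof.

The viewpoint taken here has a long history. Minimizing a linear function over a residue class, and the link between this problem and subadditive functions, are due to Gomory~\cite{gomory}. The relation to Gr\"obner bases of lattices is developed in~\cite{SWZ}, and \cite[Remark~5.7]{BMO} points out that the Kunz fan is part of a Gr\"obner fan. The maps $p$ and $q$ below are taken from~\cite{BMO}.

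\section{Background}\label{sec:background}

We collect here the terminology used later; see~\cite{ziegler} for polyhedra and~\cite{GOT,KO} for the Kunz cone.

A \emph{fan} is a finite collection of polyhedral cones, closed under taking faces, any two of which meet in a common face. It is \emph{pure} if its maximal cones, called \emph{chambers}, have equal dimension. We write $F^\circ$ for the relative interior of $F$. Every point of a polyhedral cone lies in $F^\circ$ for exactly one face $F$. A linear inequality that is valid on the cone and is an equality at that point is an equality on all of $F$.

A \emph{nilsemigroup} $(N, \oplus)$ will mean a finite commutative monoid with an absorbing element $\infty$, the \emph{nil}, such that each nonidentity element has $\infty$ as a multiple. Its only unit is the identity. An \emph{atom} is a non-nil, nonidentity element that is not a sum of two nonidentity elements. Every non-nil element is a sum of atoms.

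For $m \ge 2$, the \emph{Kunz cone} is
\[
\cC_m = \{y \in \RR^{\ZZ_m} : y_0 = 0 \text{ and } y_a + y_{a'} \ge y_{a+a'} \text{ for all } a, a' \in \ZZ_m\}.
\]
Each $y \in \cC_m$ satisfies
\begin{equation}\label{eq:subadd}
y_{a_1} + \cdots + y_{a_r} \ge y_{a_1 + \cdots + a_r}.
\end{equation}
In particular $my_a \ge y_0 = 0$, so $y$ is nonnegative, and deleting the coordinate $y_0$ gives the usual cone in $\RR^{m-1}$. The next statement supplies the definition of the nilsemigroup of a face.

\begin{thm}[{\cite[Theorem~3.4]{KO}, \cite[Theorem~3.3]{GOT}}]\label{t:nilsemigroup}
For a face $F$ of $\cC_m$, the set $H = \{a : y_a = 0 \text{ for all } y \in F\}$ is a subgroup of $\ZZ_m$, and the rule
\[
(a + H) \oplus (a' + H) = \begin{cases}
a + a' + H & \text{if } y_a + y_{a'} = y_{a+a'} \text{ for all } y \in F, \\
\infty & \text{otherwise}
\end{cases}
\]
makes $N = (\ZZ_m/H) \cup \{\infty\}$ a nilsemigroup.
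\end{thm}

These are the \emph{Kunz subgroup} and \emph{Kunz nilsemigroup} of $F$. Since~\eqref{eq:subadd} is obtained by adding defining inequalities of $\cC_m$, one for each partial sum, we have
\begin{equation}\label{eq:nonnil}
(a_1 + H) \oplus \cdots \oplus (a_r + H) \ne \infty
\iff
\text{\eqref{eq:subadd} is an equality on } F.
\end{equation}

Suppose a nilsemigroup $N$ has $k$ atoms, listed in some order. For $a \in N$, let $\sZ_N(a) \subseteq \ZZ_{\ge 0}^k$ be the set of \emph{factorizations} of $a$, that is, of coefficient vectors expressing $a$ as a sum of atoms. A vector is \emph{nil} if it lies in $\sZ_N(\infty)$. There are finitely many non-nil vectors, and anything coordinatewise below a non-nil vector is non-nil. We call $N$ \emph{staircase} if each non-nil element has just one factorization.

For $B \subseteq \ZZ_{\ge 0}^k$, let $\nabla_B$ be the graph on $B$ that joins two vectors when their supports meet. Let $\supp(B)$ be the union of these supports, and put $B - e_i = \{b - e_i : b \in B,\ b_i > 0\}$. For non-nil $a$, we abbreviate $\nabla_{\sZ_N(a)}$ to $\nabla_a$. An \emph{outer Betti element} is a nonempty set $B$ of nil vectors such that $\nabla_B$ is connected and
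\begin{equation}\label{eq:outer}
\text{for each } i \in \supp(B), \text{ there is some } a \ne \infty \text{ with } B - e_i = \sZ_N(a).
\end{equation}
Its members are called \emph{outer Betti factorizations}. When $N$ is staircase, the outer Betti elements are the singletons $\{b\}$ with $b$ a minimal nil vector.

\section{Tight vectors and the Kunz fan}\label{sec:fan}

From now on, $A = \{p_1, \ldots, p_k\}$ is a set of nonzero residues that generates $\ZZ_m$. The \emph{class} of $c \in \ZZ^k$ is $\ol c = c_1p_1 + \cdots + c_kp_k \in \ZZ_m$. For $x \in \RR^k$, we say $c \in \ZZ_{\ge 0}^k$ is \emph{$x$-optimal} if $c \cdot x \le d \cdot x$ for every $d \in \ZZ_{\ge 0}^k$ in the same class. Define $p : \RR^{\ZZ_m} \to \RR^k$ and $q : \RR_{\ge 0}^k \to \RR^{\ZZ_m}$ by
\[
p(y) = (y_{p_1}, \ldots, y_{p_k})
\qquad \text{and} \qquad
q(x)_a = \min\{c \cdot x : c \in \ZZ_{\ge 0}^k,\ \ol c = a\}.
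\]
The minimum exists because the entries of $c$ may be reduced modulo $m$. Classes add when vectors do, so $q(x) \in \cC_m$.

\begin{defn}\label{d:fan}
A face $F \subseteq \cC_m$ belongs to $\cF(m;A)$ if every atom of its Kunz nilsemigroup is represented by an element of $A$, and its Kunz subgroup $H$ is generated by $A \cap H$. The \emph{Kunz fan} is $\cG(m;A) = \{p(F) : F \in \cF(m;A)\}$. We also put
\[
C(m;A) = \{x \in \RR_{\ge 0}^k : x_i \le c \cdot x \text{ for all } i \text{ and all } c \in \ZZ_{\ge 0}^k \text{ with } \ol c = p_i\}.
\]
Equivalently, $C(m;A)$ is the set of $x \in \RR_{\ge 0}^k$ with $p(q(x)) = x$.
\end{defn}

The condition on $H$ is vacuous when $H = \{0\}$, as it is for every face with a numerical semigroup in its relative interior. It is not written in \cite[Definition~3.1]{BMO}. However, \cite[Proposition~3.4]{BMO} asserts that $q \circ p$ is the identity on each face under consideration, and by Lemma~\ref{l:tight} this holds for exactly the faces in Definition~\ref{d:fan}.

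\begin{example}\label{e:subgroup}
Let $m = 6$ and $A = \{1,2\}$. In the coordinates $y_1, \ldots, y_5$, the sets
\[
\{(s, t, s+t, 2t, s+2t) : 0 \le t \le 2s\}
\quad \text{and} \quad
\{(s, t, 0, s, t) : s/2 \le t \le 2s\}
\]
are faces of $\cC_6$ whose atoms are represented by $1$ and $2$. Their projections are distinct nested $2$-dimensional cones, so no fan contains both. The second face has $H = \{0,3\}$ and is excluded by Definition~\ref{d:fan}.
\end{example}

Our argument rests on the following case of~\eqref{eq:subadd}:
\begin{equation}\label{eq:key}
y_{\ol c} \le c \cdot p(y)
\qquad \text{for all } y \in \cC_m \text{ and } c \in \ZZ_{\ge 0}^k.
\end{equation}
Call $c$ \emph{tight} on a face $F$ if~\eqref{eq:key} is an equality for every $y \in F$. By~\eqref{eq:nonnil}, this says that the sum of the elements $p_i + H$ with multiplicities $c_i$ is non-nil in the Kunz nilsemigroup $N$ of $F$. In particular, if $H = \{0\}$ and $N$ has atom set $A$, then the tight vectors are the non-nil vectors.

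\begin{lemma}\label{l:tight}
A face $F$ lies in $\cF(m;A)$ if and only if every class contains a vector that is tight on $F$.
\end{lemma}

\begin{proof}
Suppose $F \in \cF(m;A)$ and $a \in \ZZ_m$. Writing $a + H$ as a sum of atoms gives a tight vector with class in $a + H$. Adding summands from $A \cap H$, which represent the identity of $N$, corrects its class to $a$.

Conversely, a tight vector in class $a$ writes $a + H$ as a sum in $N$ of elements $p_i + H$. If $a + H$ is an atom, then it is one of the summands. If $a \in H$, then every summand is the identity, so $a$ is a sum of elements of $A \cap H$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem~3.8]{BMO}}]\label{t:fan}
The map $p$ is a bijection from the union of the faces in $\cF(m;A)$ onto $C(m;A)$, with inverse $q$. The collection $\cG(m;A)$ is a pure $k$-dimensional fan whose union is $C(m;A)$.
\end{thm}

\begin{proof}
Let $y \in F \in \cF(m;A)$. By~\eqref{eq:key}, $y_a$ is a lower bound for $c \cdot p(y)$ on the class $a$, and by Lemma~\ref{l:tight} the bound is attained. Thus $y = q(p(y))$, and so $p(y) \in C(m;A)$.

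Now let $x \in C(m;A)$. The point $y = q(x)$ lies in $F^\circ$ for some face $F$ of $\cC_m$, and $p(y) = x$. Every class contains an $x$-optimal vector. This vector makes~\eqref{eq:key} an equality at $y$, and hence on $F$. So $F \in \cF(m;A)$, which proves the first claim.

A vector tight on $F$ is tight on every face of $F$, so $\cF(m;A)$ is closed under taking faces and is itself a fan. Since $p$ is linear and is injective on the union of this fan, $\cG(m;A)$ is a fan as well.

Finally, $C(m;A)$ is convex. It contains $[1,2]^k$, because each $c \ne e_i$ in the class $p_i$ has coordinate sum at least $2$. The points of $C(m;A)$ lying in no cone of $\cG(m;A)$ of dimension less than $k$ are therefore dense in $C(m;A)$, so the $k$-dimensional cones cover it. Any cone of the fan thus has a relative interior point in a $k$-dimensional cone, and is a face of that cone.
\end{proof}

The tight vectors also describe the individual cones.

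\begin{prop}\label{p:cones}
Let $F \in \cF(m;A)$ and $x \in \RR^k$. Then $x \in p(F)$ if and only if every vector tight on $F$ is $x$-optimal. If $x \in p(F)^\circ$, then the $x$-optimal vectors are exactly those tight on $F$.
\end{prop}

\begin{proof}
If $x \in p(F)$, then tight vectors are $x$-optimal by~\eqref{eq:key}. If $x \in p(F)^\circ$, then $q(x) \in F^\circ$, so $x$-optimal vectors are tight as in the last proof.

Suppose all tight vectors are $x$-optimal. They include $0$ and each $e_i$. Comparing $0$ with $me_i$ gives $x_i \ge 0$, so $y = q(x) \in \cC_m$ is defined, and $p(y) = x$. Suppose the defining inequality of $\cC_m$ indexed by $a, a'$ is an equality on $F$. Choose tight vectors $c, c'$ in the classes $a, a'$. Then $c + c'$ is tight too, so $y_a + y_{a'} = (c + c') \cdot x = y_{a+a'}$. As these equalities cut out $F$, we have $y \in F$.
\end{proof}

\begin{cor}[{cf.\ \cite[Lemma~3.7 and Corollary~3.9]{BMO}}]\label{c:chambers}
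Let $F \in \cF(m;A)$ have Kunz subgroup $H$ and Kunz nilsemigroup $N$.
\begin{enumerate}[(a)]
\item If $p(F)$ meets $C(m;A)^\circ$, then $H = \{0\}$ and $N$ has atom set $A$.
\item The cone $p(F)$ is a chamber if and only if $N$ is staircase and has $k$ atoms.
\end{enumerate}
\end{cor}

\begin{proof}
A point $x \in p(F) \cap C(m;A)^\circ$ is positive, so $q(x)_a > 0$ for $a \ne 0$ and $H = \{0\}$. Also, $e_i$ is the only $x$-optimal vector in its class, hence the only tight one, so $p_i$ is an atom. This proves~(a).

A chamber contains a point $x$ whose coordinates are linearly independent over $\mathbb Q$. Each class then has only one $x$-optimal vector, so $N$ is staircase, and it has $k$ atoms by~(a). Conversely, if $N$ has $k$ atoms, then $A \cap H = \emptyset$, so $H = \{0\}$ and the atom set is $A$. If $N$ is also staircase, then each class has only one vector tight on $F$. Choose $F' \supseteq F$ with $p(F')$ a chamber. Every class has a vector tight on $F'$, and that vector is tight on $F$. So $F$ and $F'$ have the same tight vectors, and $p(F) = p(F')$ by Proposition~\ref{p:cones}.
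\end{proof}

The number of atoms must be specified in~(b), since a face on the boundary can have a staircase nilsemigroup with fewer atoms.

\begin{remark}\label{r:regular}
By~\eqref{eq:key} and Theorem~\ref{t:fan}, we have $C(m;A) = p(\cC_m)$, and $q(x)$ is the coordinatewise largest point of $\cC_m$ above $x$. The Kunz fan is therefore an instance of a standard construction \cite[Lecture~9]{ziegler}: it is the regular subdivision of $p(\cC_m)$ by the upper faces of $\cC_m$ for the height function $\sum_a y_a$.
\end{remark}

\section{Slack and outer Betti elements}\label{sec:betti}

In this section, $N$ is a \emph{modular} nilsemigroup with atom set $A$. This means that $N = \ZZ_m \cup \{\infty\}$, with identity $0$, and that $a \oplus a'$ is always $a + a'$ or $\infty$. We say $N$ is \emph{Kunz} if it is the Kunz nilsemigroup of a face of $\cC_m$. We determine when this happens, and which face occurs.

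\begin{defn}\label{d:slack}
Let $H_N$ be the subspace of those $x \in \RR^k$ for which $z \cdot x = z' \cdot x$ whenever $z$ and $z'$ factor the same non-nil element. The \emph{slack} of $c \in \ZZ_{\ge 0}^k$ is the linear function on $H_N$ given by
\[
s_c(x) = c \cdot x - z \cdot x, \qquad \text{where } z \in \sZ_N(\ol c).
\]
The \emph{Betti inequalities} are the inequalities $s_b(x) \ge 0$ with $b$ an outer Betti factorization, and $F_N \subseteq H_N$ is the cone they define.
\end{defn}

Non-nil vectors have slack $0$. If $c_i > 0$ and $z \in \sZ_N(\ol c - p_i)$, then
\begin{equation}\label{eq:split}
s_c = s_{c - e_i} + s_{z + e_i}.
\end{equation}
The next lemma plays the role of the familiar fact that a Gr\"obner cone is cut out by the elements of a Gr\"obner basis \cite[Chapter~2]{sturmfels}.

\begin{lemma}\label{l:slack}
Suppose some $w \in H_N$ with positive coordinates satisfies every Betti inequality strictly. Then the slack of each nil vector is a nonempty sum of slacks of outer Betti factorizations.
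\end{lemma}

\begin{proof}
Suppose not. Since $w$ is positive, there is a counterexample $c$ of least weight $c \cdot w$. Let $M$ be the set of nil vectors with the same class and slack as $c$. All of them are counterexamples of least weight. Fix $d \in M$, $i \in \supp(d)$, and $z \in \sZ_N(\ol c - p_i)$.

If $d - e_i$ were nil, then being lighter than $d$ it would satisfy the lemma. So $s_{d - e_i}(w) > 0$, which says that $z + e_i$ is also lighter than $d$. Then $z + e_i$ would have slack $0$ or satisfy the lemma, and by~\eqref{eq:split}, $d$ would satisfy the lemma. Hence $d - e_i$ is non-nil.

It follows that $d - e_i$ and $z$ factor the same element, so $z + e_i$ is nil and lies in $M$. The component $B$ of $\nabla_M$ containing $c$ therefore has $B - e_i = \sZ_N(\ol c - p_i)$ for every $i \in \supp(B)$. Thus $c$ is itself an outer Betti factorization, a contradiction.
\end{proof}

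\begin{thm}[{cf.\ \cite[Theorems~4.8 and~4.9]{BMO}}]\label{t:betti}
The nilsemigroup $N$ is Kunz if and only if some $w \in H_N$ with positive coordinates satisfies every Betti inequality strictly. If $N$ is the Kunz nilsemigroup of the face $F$, then $p(F) = F_N$.
\end{thm}

\begin{proof}
Suppose $N$ is the Kunz nilsemigroup of $F$, and take $w \in p(F)^\circ$. The Kunz subgroup is trivial, so $w$ is positive. By Proposition~\ref{p:cones}, the $w$-optimal vectors are the non-nil ones, so $w \in H_N$ and $s_c(w) > 0$ for every nil $c$. The same proposition gives
\[
p(F) = \{x \in H_N : s_c(x) \ge 0 \text{ for all nil } c\},
\]
and this equals $F_N$ by Lemma~\ref{l:slack}.

Conversely, given $w$ as in the statement, Lemma~\ref{l:slack} shows that the $w$-optimal vectors are exactly the non-nil ones. Put $y = q(w)$. For $z \in \sZ_N(a)$ and $z' \in \sZ_N(a')$, we obtain
\[
a \oplus a' \ne \infty
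\iff z + z' \text{ is $w$-optimal}
\iff y_a + y_{a'} = y_{a + a'}.
\]
Since $y_a > 0$ for $a \ne 0$, this says that $N$ is the Kunz nilsemigroup of the face with $y$ in its relative interior.
\end{proof}

The statement of \cite[Theorem~4.9]{BMO} places no sign condition on $w$, although the descent in \cite[Lemma~4.5]{BMO} needs its smallest coordinate to be positive. The condition cannot be removed, or even relaxed to $w \ge 0$.

\begin{example}\label{e:positivity}
Let $m = 27$ and $(p_1, \ldots, p_6) = (1, -2, 6, -12, 10, 9)$. The $24$ vectors in the box
\[
Q = \{0,1\} \times \{0,1,2\} \times \{0,1\} \times \{0,1\} \times \{0\} \times \{0\}
\]
have classes $-16, \ldots, 7$, and $e_2 + e_5$, $e_6$, $e_5$ have classes $8$, $9$, $10$. These $27$ vectors form a downward closed set $D$ meeting each class once. So they are the non-nil vectors of a modular staircase nilsemigroup $N$, and $H_N = \RR^6$. Put $w = (-1,-1,-2,-2,3,5)$. Four of the minimal nil vectors $b$ are listed below, each with the vector $z \in D$ in its class.
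\[
\begin{array}{c|c|c|c}
b & z & b \cdot w & z \cdot w \\ \hline
2e_1 & 2e_2 + e_3 & -2 & -4 \\
3e_2 & e_3 + e_4 & -3 & -4 \\
2e_3 & e_1 + 2e_2 + e_4 & -4 & -5 \\
2e_4 & e_1 + 2e_2 + e_3 & -4 & -5
\end{array}
\]
There are eleven others. One is $e_1 + e_6$, which has weight $4$ and is in the class of $e_5$, of weight $3$. The remaining ten are
\[
e_5 + e_i \ \ (i = 1,3,4,5,6), \qquad e_5 + 2e_2, \qquad e_6 + e_i \ \ (i = 2,3,4,6).
\]
Each has positive weight and is in the class of a vector of $Q$, whose weight is at most $0$. So $w$ satisfies every Betti inequality strictly. Yet the four inequalities from the table add up to $-3x_2 - x_3 \ge 0$. Hence $F_N$ has no positive point, and $N$ is not Kunz.

For a nonnegative example, read the rows of the table as rewriting rules $b + \ell \to z + \ell$. They preserve classes and increase $c_1 + c_2 + 2c_3 + 2c_4$. Their left sides have disjoint supports, so they commute. Thus any vector congruent under the rules to some $d \in D$ rewrites to $d$, and only finitely many vectors do so. Rewriting must then terminate, in $D$, for every vector below one of these. Collapsing all congruence classes that miss $D$ to $\infty$ therefore gives a modular nilsemigroup $N'$ with the same atoms. It is not Kunz, since $3x_2 + x_3 = 0$ on $H_{N'}$.

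A nil vector of $N'$ supported on the first four coordinates has the form $b + \ell$ with $b$ in the table and $\ell \ne 0$. By~\eqref{eq:outer}, an outer Betti element containing it would also contain $z + \ell$, and so on forever, which is impossible. The outer Betti factorizations of $N'$ are thus among the eleven vectors above, and $(0,0,0,0,1,2) \in H_{N'}$ satisfies their inequalities strictly.
\end{example}

\section{Crossing a wall}\label{sec:walls}

The walk in \cite[Section~5]{BMO} moves from chamber to chamber. Given a facet of a chamber, it must decide whether there is a chamber on the other side, and if so find its nilsemigroup. We now justify both steps.

\begin{prop}[{cf.\ \cite[Proposition~5.3]{BMO}}]\label{p:boundary}
Let $N$ be a staircase Kunz nilsemigroup with atom set $A$, and suppose the Betti inequality of $b$ defines a facet of $F_N$. This facet lies in the boundary of $C(m;A)$ if and only if $\ol b \in A \cup \{0\}$.
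\end{prop}

\begin{proof}
Write $\sZ_N(\ol b) = \{z\}$. If $\ol b \in A \cup \{0\}$, then $z$ is $0$ or some $e_i$. So $b \cdot x \ge z \cdot x$ holds on all of $C(m;A)$, and the facet lies in the boundary.

Conversely, if the facet lies in the boundary, then $b - z$ is a positive multiple either of some $e_i$, or of some $c - e_i$ with $c \in \ZZ_{\ge 0}^k$, $\ol c = p_i$, and $c_i = 0$. The supports of $b$ and $z$ are disjoint, since otherwise $b - e_j$ and $z - e_j$ would be two factorizations of one non-nil element for some $j$. In the first case, this gives $z = 0$. In the second, $z = \lambda e_i$ and $b = \lambda c$ for a positive integer $\lambda$. As $c$ is nil and $b$ is a minimal nil vector, $\lambda = 1$ and $\ol b = p_i$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem~5.5]{BMO}}]\label{t:wall}
Let $F \in \cF(m;A)$ have Kunz nilsemigroup $N$. Suppose $p(F)$ has dimension $k - 1$ and is not contained in the boundary of $C(m;A)$.
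\begin{enumerate}[(a)]
\item There is exactly one non-nil $g \in N$ with $\nabla_g$ disconnected, and it has exactly two factorizations $z$ and $z'$.
\item Each non-nil $a \in N$ has a unique factorization $u_a \not\ge z$ and a unique factorization $u_a' \not\ge z'$. They differ if and only if $g$ divides $a$ in $N$.
\item If $N'$ is the nilsemigroup of a chamber containing $p(F)$, then either $\sZ_{N'}(a) = \{u_a\}$ for all $a \in \ZZ_m$, or $\sZ_{N'}(a) = \{u_a'\}$ for all $a \in \ZZ_m$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{c:chambers}, $N$ has atom set $A$ and is not staircase. Choose $x \in p(F)^\circ$ on no rational hyperplane other than the span of $p(F)$. The integer vectors of class $0$ orthogonal to $x$ then form an infinite cyclic group $\ZZ v$. Write $v = z - z'$, where $z, z' \ge 0$ have disjoint supports. Both are nonzero because $x$ is positive.

By Proposition~\ref{p:cones}, each $\sZ_N(a)$ consists of all nonnegative vectors in a coset of $\ZZ v$. It is thus a progression $u_a, u_a + v, \ldots, u_a'$, in which consecutive terms have the form $z' + \ell$ and $z + \ell$ with $\ell \ge 0$. Some progression has two or more terms, so $z$ is non-nil, and $g = \ol z$ has $\sZ_N(g) = \{z', z\}$. In any other progression $\ell \ne 0$, so consecutive terms are adjacent in $\nabla_a$. This proves~(a).

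A term is at least $z$ exactly when it has a predecessor, and at least $z'$ exactly when it has a successor. Moreover, $g$ divides $a$ exactly when some term is at least $z$. This proves~(b).

For~(c), take $x'$ in the chamber with $v \cdot x' \ne 0$. The factorization of $a$ in $N'$ is tight on $F$ and is $x'$-optimal. So it is $u_a$ if $v \cdot x' > 0$, and $u_a'$ if $v \cdot x' < 0$.
\end{proof}

\section{An application to minimal presentations}\label{sec:minpres}

We close with the result by which \cite{BMO} settles \cite[Conjecture~7.3]{EHOOP}. Let $S = \langle m, x_1, \ldots, x_k \rangle$ be a minimally generated numerical semigroup of multiplicity $m$, and let $A$ consist of the residues of the $x_i$. Then $q(x)$ lists the least element of $S$ in each residue class. The Kunz nilsemigroup of $S$ is that of the face with $q(x)$ in its relative interior, and it has atom set $A$. Write $\eta(S)$ for the size of a minimal presentation of $S$. We need only the following counts.

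\begin{thm}[{\cite[Proposition~3.8 and Section~5]{GOT}}]\label{t:count}
Let $N$ be a Kunz nilsemigroup with $\beta$ outer Betti elements. If $\nabla_a$ has $n_a$ components, then a minimal presentation $\rho$ of $N$ has size $|\rho| = \sum_{a \ne \infty} (n_a - 1)$. If $N$ is the Kunz nilsemigroup of $S$, then $\eta(S) = |\rho| + \beta$.
\end{thm}

In the last theorem we take the Kunz subgroup to be trivial. This loses nothing, as one may replace $\ZZ_m$ by $\ZZ_m/H$ \cite[Corollary~3.7]{KO}.

\begin{thm}[{cf.\ \cite[Theorem~6.2]{BMO}}]\label{t:minpres}
Let $N$ be a Kunz nilsemigroup with atom set $A$, minimal presentation $\rho$, and $\beta$ outer Betti elements. There is a staircase Kunz nilsemigroup $N'$ with atom set $A$ such that $\sZ_{N'}(a) \subseteq \sZ_N(a)$ for all $a \in \ZZ_m$, and whose number $\beta'$ of outer Betti elements satisfies $|\rho| + \beta \le \beta'$. Consequently, for fixed multiplicity and number of minimal generators, $\eta$ is maximized by a numerical semigroup whose Kunz nilsemigroup is staircase.
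\end{thm}

\begin{proof}
By Theorem~\ref{t:fan}, $F_N$ lies in a chamber. Let $N'$ be its nilsemigroup and $x$ an interior point of it. Then $N'$ is staircase with atom set $A$, and $\sZ_{N'}(a) \subseteq \sZ_N(a)$ because tightness passes to faces.

Define a \emph{block} to be an outer Betti element of $N$, or a component of $\nabla_a$ in $N$ with $a \ne 0, \infty$. There are $\beta + |\rho| + m - 1$ blocks. Each is connected and satisfies~\eqref{eq:outer}, so distinct blocks are disjoint. From each block choose a vector $b$ minimizing $b \cdot x$. For $i \in \supp(b)$, the vector $b - e_i$ has least weight in some $\sZ_N(a)$. This set contains the $x$-optimal vector of class $a$, so $b - e_i$ is non-nil in $N'$. Hence $b$ is one of the $m - 1$ nonzero non-nil vectors of $N'$, or one of its $\beta'$ minimal nil vectors. This gives $|\rho| + \beta \le \beta'$.

The chamber contains arbitrarily large balls, so $x$ may be chosen integral, with each $x_i > m$ and $x_i \equiv p_i \bmod m$. Then $S' = \langle m, x_1, \ldots, x_k \rangle$ has multiplicity $m$, Kunz nilsemigroup $N'$, and $k + 1$ minimal generators. By Theorem~\ref{t:count}, every $S$ with Kunz nilsemigroup $N$ has $\eta(S) \le \beta' = \eta(S')$.
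\end{proof}

\end{document}
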